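\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\epe}{\varepsilon^\prime/\varepsilon}

\title{Direct CP Violation in SUSY with Optimally Suppressed\\ Electric Dipole Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non--universal trilinear terms can contribute to $\epe$, but they usually
induce electric dipole moments as well. We find all the trilinear terms whose
flavor diagonal entries stay real under renormalization group running, and we
prove that they do so to all orders. We then show that, if CP is broken only by
the up and charm Yukawa couplings, the down and strange dipole moments are
suppressed by $y_c^2$ to all orders, thresholds included, while $\epe$ is not.
No symmetry argument can give a higher power of the light quark masses.
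\end{abstract}

\section{$\epe$ AND ELECTRIC DIPOLE MOMENTS IN SUSY}

Direct CP violation in kaon decays still leaves room for new physics. The
measured value is $\epe=(16.6\pm2.3)\times10^{-4}$, while the lattice result in
the Standard Model (SM) is $(21.7\pm8.4)\times10^{-4}$ \cite{RBC}. In the MSSM,
a gluino loop turns a flavor changing trilinear term into an $s\to d$
chromomagnetic dipole, and hence into a contribution to $\epe$ \cite{AF,MM}.
The same loop turns the phases of the flavor diagonal trilinear terms into
electric dipole moments (EDMs). Masiero and Vives \cite{MV}, using the Type I
string model of Ref.~\cite{KKV}, argued that the first effect can be large and
the second small without fine--tuning. Here we determine how far the two effects
can be separated. Gluino box diagrams \cite{KNT} are a different source of
$\epe$, which we do not discuss.

Let us first make the question quantitative. The superpotential is
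\begin{equation}
W=u^cY_uQH_2+d^cY_dQH_1+e^cY_eLH_1+\mu H_1H_2 .
\end{equation}
The corresponding soft terms are the matrices $A_u,A_d,A_e$ and the bilinear
$B\mu$. Rows carry the right--handed index. We define
\begin{equation}
U=Y_u^\dagger Y_u=\sum_{k=u,c,t}y_k^2P_k,\qquad
D=Y_d^\dagger Y_d=\sum_{k=d,s,b}y_k^2P_k ,
\end{equation}
where the $P_k$ are rank one projectors. In the down mass basis,
$(P_k)_{ij}=V_{ki}^*V_{kj}$ for $k=u,c,t$, with $V$ the CKM matrix, and we write
$\lambda_k=(P_k)_{21}$. Numerically $|\lambda_u|=0.22$,
$|\lambda_t|=3.5\times10^{-4}$, and the Jarlskog invariant is
$J=|\im\lambda_u\lambda_t^*|=3.1\times10^{-5}$.

Below the superpartner masses the chromomagnetic interaction is
\begin{equation}
{\cal L}=-\frac{g_s}{2}\,C_{ij}\,\bar d_{Ri}\,\sigma^{\mu\nu}G_{\mu\nu}\,d_{Lj}
+{\rm h.c.}
\end{equation}
In the mass basis the chromoelectric dipole moments are, up to a common sign,
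$\tilde d_d=\im C_{11}$ and $\tilde d_s=\im C_{22}$. The combination that enters
$\epe$ is
\begin{equation}
S=\frac{1}{|\lambda_u|}\im\big[(C_{12}-C_{21}^*)\lambda_u\big].
\label{S}
\end{equation}
According to Ref.~\cite{master}, its contribution is
\begin{equation}
|\epe|=(0.35\pm0.12)\,\frac{g_s}{2m_s}\,|S|\ {\rm TeV}^2
\simeq10^{-3}\,\frac{|S|}{5\times10^{-24}\,{\rm cm}},
\label{master}
\end{equation}
with all quantities taken at 160 GeV. The mercury EDM gives
$|\tilde d_u-\tilde d_d|\lesssim6\times10^{-27}$ cm \cite{Hg}, with a large
nuclear uncertainty. The figure of merit of a model is therefore the ratio
\begin{equation}
\rho=\frac{\max(|\tilde d_d|,|\tilde d_s|)}{|S|}.
\end{equation}

In the model of Ref.~\cite{MV} this ratio is not small. Take two families,
degenerate squarks, real $\mu$ and gaugino masses, and the approximate running
used there. Up to real flavor blind terms,
$A_u={\rm diag}(x_1,x_2)Y_u$ and $A_d=XY_d$, where
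$X=R\,{\rm diag}(x_1,x_2)R^T$ and $R$ is the Cabibbo rotation. With
$\xi=\im(x_2-x_1)$ one has $|\im X_{12}|=|\xi|\sin\theta_C\cos\theta_C$,
$\im(X_{22}-X_{11})=\xi\cos2\theta_C$ and $\im(X_{11}-x_1)=\xi\sin^2\theta_C$.
The gluino dipoles are proportional to the left--right squark masses, so
\begin{align}
\Big|\tilde d_s-\frac{m_s}{m_d}\tilde d_d\Big|
&=\frac{2m_s\cot2\theta_C}{m_s+m_d}\,|S|\simeq4\,|S|,\nonumber\\
\Big|\tilde d_d-\frac{m_d}{m_u}\tilde d_u\Big|
&=\frac{m_d\tan\theta_C}{m_s+m_d}\,|S|\simeq10^{-2}\,|S| .
\label{typeI}
\end{align}
Thus $\rho\gtrsim0.2$ for any choice of the phases. A tension of this kind is
known to be generic for non--universal trilinear terms \cite{BCS,AKL}.

Several remedies have been considered. Hermitian Yukawa and trilinear matrices
\cite{BDM,ABKL} have real diagonal entries at the high scale. However, the two
terms of Eq.~(\ref{S}) then cancel too, and the running spoils both
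cancellations. Ref.~\cite{BDM} found in this way a large $\epe$ with a very small
neutron EDM, but with $J\simeq7\times10^{-7}$, which the $B$ factories have
excluded. Factorizable trilinear terms with real coefficients \cite{KV,RVV} also
have real diagonal entries at the high scale. For universal soft terms, Bertolini
and Vissani found that the diagonal entries stay real under one--loop running
\cite{BV}, and Romanino and Strumia showed that the down quark EDM carries a
factor $y_c^2$ \cite{RS}. In that case the SUSY contribution to $S$ is negligible
as well.

In Section 2 we solve the renormalization group part of the problem in general.
In Section 3 we include the threshold corrections and show that the factor
$y_c^2$ can be kept in the presence of a large new flavor structure and of the
observed CKM phase. This gives $\rho\sim10^{-6}$, and we prove that the power of
$y_c$ cannot be improved. To our knowledge the four statements (I)--(IV) below
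are new.

Throughout, the superpartners are heavier than the weak scale, the charged
fermion masses are non--zero and non--degenerate, and $\bar\theta$ is assumed to
be removed by an axion. Our statements concern short distance coefficients. Any
$s\to d$ dipole also gives a long distance neutron EDM through a further weak
interaction \cite{FKKST}. This contribution does not depend on the origin of the
dipole, and we do not recompute it.

\section{RENORMALIZATION OF THE FLAVOR DIAGONAL PHASES}

We call the trilinear terms \emph{Hermitian factorized} if
\begin{equation}
A_u=X_uY_u+Y_uX_Q,\qquad A_d=X_dY_d+Y_dX_Q,\qquad A_e=X_eY_e+Y_eX_L,
\label{HF}
\end{equation}
with five Hermitian matrices $X$. Notice that the same $X_Q$ appears in both
quark sectors. In the super--CKM (SCKM) basis the diagonal entries are real, for
instance $(A_d)_{ii}=y_i\,(X_d+X_Q)_{ii}$. The off--diagonal phases are free.
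Moreover, $(A_d)_{12}-(A_d)_{21}^*=(y_s-y_d)(X_d-X_Q)_{12}$, so there is no
cancellation in Eq.~(\ref{S}).

Eq.~(\ref{HF}) is the form produced by K\"ahler metrics that depend on a modulus
only through its real part. The use of such a dependence to remove soft phases
goes back to Choi \cite{Choi}, and the hermiticity of wave function factors was
applied to $\bar\theta$ in Ref.~\cite{HS}. The same algebraic form describes the
couplings of a shift symmetric axion, where the conditions for it are known to
close under the running \cite{BGK}. In the MSSM we have the following result.

\medskip\noindent
(I) {\it Suppose that at one scale the trilinear terms are Hermitian factorized
and that $B$ and the gaugino masses are real. Then the same is true at every
scale, to all loop orders, for arbitrary complex Yukawa matrices and arbitrary
scalar masses.}
\medskip

To prove this we use the notation
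$W=\frac16Y^{ijk}\phi_i\phi_j\phi_k+\frac12\mu^{ij}\phi_i\phi_j$, with soft terms
$h^{ijk}$ and $b^{ij}$. For a matrix $Z$ that commutes with the gauge group, let
\[
(Z\cdot Y)^{ijk}=Z^i{}_lY^{ljk}+Z^j{}_lY^{ilk}+Z^k{}_lY^{ijl},
\]
and similarly for tensors with two indices. This action obeys
$[Z,Z']\cdot Y=Z\cdot(Z'\cdot Y)-Z'\cdot(Z\cdot Y)$. Let $\gamma$ be the
Hermitian anomalous dimension matrix, so that $\beta_Y=\gamma\cdot Y$ and
$\beta_\mu=\gamma\cdot\mu$. In a supersymmetric mass independent scheme the soft
$\beta$ functions are, to all orders \cite{exact},
\begin{equation}
\beta_h=\gamma\cdot h-2({\cal O}\gamma)\cdot Y,\qquad
\beta_b=\gamma\cdot b-2({\cal O}\gamma)\cdot\mu,\qquad
\beta_{M_a}=2\,{\cal O}\,\frac{\beta_{g_a}}{g_a},
\label{exact}
\end{equation}
where ${\cal O}=\partial_M-\partial_h$,
$\partial_M=\sum_aM_ag_a^2\,\partial/\partial g_a^2$ and
$\partial_h=h^{ijk}\partial/\partial Y^{ijk}$.

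The hypothesis says that $h=X\cdot Y$ and $b=X\cdot\mu+b_0\mu$, with $X$
Hermitian and $b_0$, $M_a$ real. Real numbers $X_{H_1},X_{H_2}$ can be absorbed
in the matrices of Eq.~(\ref{HF}). Let $\bar\partial_h$ be the complex conjugate
of $\partial_h$. Under the change of basis $e^{i\epsilon X}$, the matrix $\gamma$
is covariant and $\beta_{g_a}$ is invariant. At first order in $\epsilon$,
\begin{equation}
(\partial_h-\bar\partial_h)\gamma=[X,\gamma],\qquad
(\partial_h-\bar\partial_h)\beta_{g_a}=0 .
\end{equation}
The second relation shows that $\beta_{M_a}$ is real. The first gives
\begin{equation}
-2{\cal O}\gamma=[X,\gamma]+\Gamma,\qquad
\Gamma=(\partial_h+\bar\partial_h-2\partial_M)\gamma .
\end{equation}
Being a real derivative of a Hermitian matrix, $\Gamma$ is Hermitian.
Eq.~(\ref{exact}) now becomes
\begin{equation}
\beta_h=X\cdot\beta_Y+\Gamma\cdot Y,\qquad
\beta_b=X\cdot\beta_\mu+b_0\beta_\mu+\Gamma\cdot\mu .
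\end{equation}
These equations are solved by $h=X\cdot Y$ and $b=X\cdot\mu+b_0\mu$, with $b_0$
constant and
\begin{equation}
\frac{dX}{d\ln Q}=\Gamma .
\label{Xrun}
\end{equation}
This flow keeps $X$ Hermitian and $M_a$ real. Since the solution of the
renormalization group equations is unique, (I) follows.

Real universal soft terms are a special case. Hence the CKM phase never induces a
phase in $B$ through the running, although flavor symmetry alone would allow one
\cite{RS}.

One may ask whether some other class of trilinear terms has the same property.
The answer is no, already at one loop.

\medskip\noindent
(II) {\it Let $J\neq0$ and let the gaugino masses be real. If the nine diagonal
SCKM trilinear terms stay real over an interval of scales under the one--loop
running, then the trilinear terms are Hermitian factorized.}
\medskip

Let a dot denote $16\pi^2\,d/d\ln Q$, and put $N_f=Y_f^\dagger A_f$. The
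one--loop equations are \cite{MaVa}
\begin{equation}
\dot Y_d=Y_d(3D+U+s_d),\qquad
\dot A_d=A_d(5D+U+s_d)+Y_d(4N_d+2N_u+r_d),
\end{equation}
and the same with $u\leftrightarrow d$. The numbers $s_f$ are real. The numbers
$r_f$ are real linear combinations of the gaugino masses and of $\tr N_{u,d,e}$,
so they are real by hypothesis. For the Hermitian matrices
$K_f=-i(N_f-N_f^\dagger)$ we obtain
\begin{align}
\dot D&=2s_dD+6D^2+\{U,D\},\label{Ddot}\\
\dot K_d&=2s_dK_d+6\{D,K_d\}+\{U,K_d\}+\{K_u,D\}-i[D,\Sigma],\label{Kdot}
\end{align}
with $\Sigma=N_u+N_d+N_u^\dagger+N_d^\dagger$. The up sector equations follow
from $u\leftrightarrow d$ and contain the same $\Sigma$.

Let $\Delta$ be the first order variation $\Delta U=K_u$, $\Delta D=K_d$, at
fixed $s_f$. Eq.~(\ref{Kdot}) is the variation of Eq.~(\ref{Ddot}) plus a unitary
rotation common to both sectors. The rotation drops out of traces. Therefore
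$(\Delta T)\dot{}=\Delta\dot T$ for any trace $T$ of a product of $U$'s and
$D$'s.

In the eigenbasis of $D$ we have $(K_d)_{ii}=2y_i\im(A_d)_{ii}=0$, and likewise
for $U$. So $\Delta$ leaves all the eigenvalues unchanged. With
$T_{mn}=\tr U^mD^n$, this means $\Delta T_{m0}=\Delta T_{0n}=0$ on the whole
interval. From
\begin{equation}
\dot T_{m0}=m\,(2s_uT_{m0}+6T_{m+1,0}+2T_{m1})
\end{equation}
we get $\Delta T_{m1}=0$, and in the same way $\Delta T_{1n}=0$, for all $m,n$.
Next,
\begin{equation}
\dot T_{21}=(4s_u+2s_d)T_{21}+14\,T_{31}+8\,T_{22}+2\tr(UD)^2 .
\label{T21}
\end{equation}
For $3\times3$ matrices, $\tr(U+zD)^4$ is a polynomial in the traces of the first
three powers of $U+zD$, whose variations all vanish. The coefficient of $z^2$
then gives $\Delta[4T_{22}+2\tr(UD)^2]=0$. The variation of Eq.~(\ref{T21})
reduces to $4\Delta T_{22}=0$.

We now have
$\Delta T_{mn}=\sum_{ij}y_{u_i}^{2m}y_{d_j}^{2n}\,\Delta|V_{ij}|^2=0$ for
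$m,n=0,1,2$. The two Vandermonde matrices are invertible, so
$\Delta|V_{ij}|^2=0$. No $V_{ij}$ vanishes because $J\ne0$, and hence
$\Delta V_{ij}=i\alpha_{ij}V_{ij}$ with real $\alpha_{ij}$. Unitarity requires
$\sum_j(\alpha_{ij}-\alpha_{kj})V_{ij}V_{kj}^*=0$. The only real linear relation
among the sides of a non--degenerate triangle is that their sum vanishes. So
$\alpha_{ij}-\alpha_{kj}$ does not depend on $j$, and $\Delta V$ is a rephasing.

A variation that changes neither the masses nor the mixing is a common rotation.
Thus $K_u=-i[U,X_Q]$ and $K_d=-i[D,X_Q]$ for one Hermitian $X_Q$. Then
$N_d-DX_Q$ is Hermitian, and so is
\begin{equation}
X_d=(A_d-Y_dX_Q)Y_d^{-1}=(Y_d^{\dagger})^{-1}(N_d-DX_Q)Y_d^{-1}.
\end{equation}
The same holds for $X_u$. For the leptons, $K_e$ has vanishing diagonal in the
mass basis, so it can be written as $-i[Y_e^\dagger Y_e,X_L]$, and $X_e$ follows
as above. This proves (II).

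\section{CP VIOLATION FROM THE UP AND CHARM COUPLINGS}

Real diagonal trilinear terms do not imply vanishing EDMs. At the superpartner
threshold, an off--diagonal trilinear term combines with the squark mixing
induced by the top Yukawa coupling. As we will see in Eq.~(\ref{dd}), this leaves
$\rho={\cal O}(|\lambda_t|)$ for a generic phase. We now remove this contribution
to all orders.

Assume that at some high scale $\Lambda$ there is a basis with the following
properties:
\begin{itemize}
\item[(a)] The gaugino masses, $\mu$, $B$, $Y_d$, $A_d$, $Y_e$, $A_e$ and the
scalar mass matrices of $Q,d^c,L,e^c$ are real. They are otherwise arbitrary.
\item[(b)] The matrices $Y_uY_u^\dagger$ and $A_uY_u^{-1}$ and the scalar mass
matrix of $u^c$ are real and diagonal.
\item[(c)] The top projector $P_t$ is real.
\end{itemize}
These conditions do not restrict the CKM matrix, since its top row can always be
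made real, as in the parametrization of Fritzsch and Xing \cite{FX}. Their
content is that the new flavor structure is real in that basis.

They can be enforced by a symmetry. Let CP be broken only by the relative phase
of two flavons $\chi_{1,2}$ of equal charge under a horizontal $U(1)$, and let
$u^c_1,u^c_2$ be the only charged MSSM fields. The first two rows of $Y_u$ are
then complex, and at most of order $\chi/M\sim y_c$, with $M$ the flavor scale.
All the neutral couplings receive phases only through
$\chi_1^\dagger\chi_2/M^2\sim y_c^2$. If the $u^c$ soft terms are flavor blind
and the flavon $F$--terms are negligible, (a)--(c) hold up to ${\cal O}(y_c^2)$.
Such corrections do not change the order of the result below. We do not construct
the flavon potential here.

Define
\begin{equation}
\eta=\frac{y_c^2\,J}{|V_{td}V_{ts}V_{tb}|}\simeq0.09\,y_c^2\lesssim10^{-6}.
\label{eta}
\end{equation}
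Our main result is the following.

\medskip\noindent
(III) {\it Assume (a)--(c). To all orders in perturbation theory, including the
running and the superpartner thresholds, the electric and chromoelectric moments
of the down--type quarks, the charged lepton EDMs and the CP--odd three--gluon
coefficient are ${\cal O}(\eta)$. In contrast,}
\begin{equation}
|S|=\frac{J}{|\lambda_u\lambda_t|}\,|C_{12}-C_{21}^*|+{\cal O}(\eta)
\simeq0.40\,|C_{12}-C_{21}^*| .
\label{Sres}
\end{equation}

We first isolate the CP--odd parameter. By (c), $P_t=tt^T$ with $t$ a real unit
vector. The matrix $\im P_c$ is real and antisymmetric, and it annihilates $t$.
Since $P_u+P_c$ is real,
\begin{equation}
\im P_c=-\im P_u=\omega E,\qquad E_{ij}=\epsilon_{ijk}t_k ,
\end{equation}
for some real $\omega$. We can diagonalize $Y_d$ by real rotations. Then
$|t_j|=|V_{tj}|$ and $\lambda_t=t_1t_2$, so
$J=|\im\lambda_c\lambda_t^*|=|\omega t_1t_2t_3|$. Up to a sign, which we absorb
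in $\eta$, this gives $y_c^2\omega=\eta$.

By (b), a rephasing of $u^c_k$ changes only the common phase of the $k$--th rows
of $Y_u$ and $A_u$. A quantity without $u^c$ indices can therefore depend on
$Y_u$ only through the three matrices $y_k^2P_k$. Their imaginary parts are
\begin{equation}
\im(y_t^2P_t)=0,\qquad \im(y_c^2P_c)=\eta E,\qquad
\im(y_u^2P_u)=-\frac{y_u^2}{y_c^2}\,\eta E .
\end{equation}
All the other parameters are real. We hold these, the real parts of the
$y_k^2P_k$ and the ratio $y_u/y_c$ fixed, and regard $\eta$ as a variable.

Now run down from $\Lambda$, integrate out the heavy fields in the unbroken
electroweak phase, and run to the weak scale in a mass independent scheme. The
matrices $y_k^2P_k$ enter through vertices and through the non--vanishing masses
of the heavy fields. At each loop order, the effective couplings are therefore
analytic in these matrices, also at $y_u=y_c=0$. Complex conjugation of all the
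original couplings is a CP transformation, so it conjugates all the effective
couplings. Here it amounts to $\eta\to-\eta$. Hence
\begin{equation}
C(-\eta)=C(\eta)^*,\qquad Y_d^{\rm eff}(-\eta)=Y_d^{\rm eff}(\eta)^*,\qquad
U^{\rm eff}(-\eta)=U^{\rm eff}(\eta)^* .
\label{conj}
\end{equation}

It remains to go to the physical mass basis. The singular values of
$Y_d^{\rm eff}$ are distinct and non--zero. Its diagonalizing matrices $\Omega$
can thus be chosen analytic in $\eta$, with $\Omega(-\eta)=\Omega(\eta)^*$. So
Eq.~(\ref{conj}) also holds in the mass basis. There every $\im C_{ij}$ is an odd
analytic function of $\eta$, with a slope that stays finite as $y_c\to0$. The
argument is the same for the photon dipoles, the lepton dipoles and the
three--gluon operator. This proves the first part of (III).

The largest eigenvalue of $U^{\rm eff}$ is separated from the others by a gap of
order $y_t^2$. The physical $P_t$ is therefore analytic too, and
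$\im\lambda_t={\cal O}(\eta)$. Thus $C_{12}-C_{21}^*$ and $\lambda_t$ are both
real up to ${\cal O}(\eta)$. The same is not true of $\lambda_u$, because the gap
that separates $P_u$ from $P_c$ is itself of order $y_c^2$. Its phase is fixed by
$|\im\lambda_u\lambda_t^*|=J$. Inserting this in Eq.~(\ref{S}) gives
Eq.~(\ref{Sres}) and completes the proof.

The physical reason is simple. The tree level $K\to\pi\pi$ amplitude, with which
the dipole interferes, selects the up quark at no cost. A short distance loop can
distinguish up from charm only by paying $y_c^2$.

The moments of the up and charm quarks are not covered by (III). They are
protected if, in addition, the doublet masses are universal and $A_d=XY_d$ with
$X$ real. Indeed, for $y_s=y_d=0$ we have $Y_d=r\,l^T$ and $A_d=(Xr)\,l^T$, with
real vectors $r$ and $l$. We can rotate $Q$ to make $Y_u$ diagonal, and then
rephase $Q_k$ and $u^c_k$ together to make $l$ real again. In this limit the
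whole theory conserves CP. The up moment therefore carries at least one power of
$y_s$ or $y_d$, besides the chirality factor $y_u$. Relative to $S\propto y_s$ it
is suppressed by $y_u$, which is numerically smaller than $y_c^2$. The charm
moment likewise carries at least $y_cy_s$.

\subsection{OPTIMALITY OF THE SUPPRESSION}

The matrix $C$ transforms like $Y_d$ under flavor and CP transformations. So do
all the matrices $CD^mU^n$, which can be added to $C$ by Higgs loops. A symmetry
that suppresses the diagonal phases of $C$ must therefore suppress those of all
these matrices. Put $\hat U=U/y_t^2$, $\hat D=D/y_b^2$ and, in the down mass
basis,
\begin{equation}
e(C)=\max_{i=1,2;\ m,n=0,1,2}\big|\im(C\hat D^m\hat U^n)_{ii}\big| .
\end{equation}
The following bound does not rely on supersymmetry.

\medskip\noindent
(IV) {\it For the observed quark masses and any complex matrix $C$,}
\begin{equation}
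e(C)\ \ge\ \frac19\,\frac{y_c^2}{y_t^2}\,|\lambda_u|\,|S|
\ \simeq\ 3\times10^{-7}\,|S| .
\label{floor}
\end{equation}

We start from the identity
\begin{equation}
|\lambda_u|S=\sum_{i=1,2}\Big(\im\big[C(1-P_b)P_u\big]_{ii}
-|V_{ui}|^2\im C_{ii}\Big),
\label{ident}
\end{equation}
which follows from $(P_u)_{21}=\lambda_u$ and $(P_u)_{12}=\lambda_u^*$. Let the
eigenvalues of $\hat U$ be $(u,c,1)$ and those of $\hat D$ be $(d,s,1)$. Then
\begin{equation}
P_u=\frac{(\hat U-1)(\hat U-c)}{(1-u)(c-u)},\qquad
P_b=\frac{(\hat D-d)(\hat D-s)}{(1-d)(1-s)} .
\end{equation}
The numbers $c$, $u/c$, $d$ and $s$ are all below $10^{-3}$. The absolute values
of the coefficients of these polynomials thus add up to less than $2.01/c$ for
$P_u$, and to less than $2.01$ for $1-P_b$. Eq.~(\ref{ident}) gives
\[
|\lambda_uS|\le\Big[\frac{2\,(2.01)^2}{c}+1\Big]e(C)\le\frac{9}{c}\,e(C),
\]
which is Eq.~(\ref{floor}).

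Apart from loop factors and powers of $y_t$ and $y_b$, no symmetry argument can
then suppress $\rho$ below $y_c^2|\lambda_u|$. The phase selected by (III)
reaches this limit. If $C_{12}$ is the only non--zero entry and $C_{12}\lambda_t$
is real, the maximum in $e(C)$ occurs at $m=0$, $n=1$ and equals
$(c-u)|\lambda_uS|$.

\subsection{AN EXPLICIT MODEL AND $\epe$}

The coefficient of $\eta$ in (III) depends on the model, and we now compute it in
a simple case. At $\Lambda$ we impose (a)--(c) with universal scalar masses,
$A_e\propto Y_e$ and $A_d=XY_d$. In the basis where $Y_d$ is diagonal, $X$ is
real and symmetric, with $X_{13}=X_{23}=0$, $X_{12}=x$ and diagonal entries at
most of order $x$. Both (I) and (III) apply.

The Type I soft terms of Ref.~\cite{MV} provide an example. In the notation used
there, take $\Theta_i^2=1/3$, $\alpha_S=\alpha_1=\alpha_2=0$ and $\alpha_3=\pi$.
The squark masses are then universal, and the $A$ parameters of the three quark
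families are $(-M_3-2M_2,-M_3,-M_3)$. The essential change is in the Yukawa
texture. We write $V$ with a real top row and replace the right--handed down
rotation by a real 1--2 rotation of angle $\theta_R$. This gives
$|x|=|M_2\sin2\theta_R|$.

We use one--loop running and work to first order in the down--type couplings. At
this order the projectors $P_{u,c,t}$ do not run, and
$Y_d(Q)=Y_d(\Lambda)\,G$ with $G$ a real combination of them. By
Eq.~(\ref{Xrun}), $A_d=XY_d+Y_dX_Q$, where $X$ is unchanged and $X_Q$ is another
such combination. The right--handed down squarks keep a common mass $\tilde m_R$,
and the doublet mass matrix is $\sum_k\tilde m_k^2P_k$. To first order in the
Higgs vacuum expectation values, the gluino loop gives
\begin{equation}
C=XY_d\sum_kf_kP_k+Y_d\sum_kf_k'P_k ,
\label{Cmodel}
\end{equation}
with real $f_k$ and $f_k'$. Up to an overall sign \cite{IN},
\begin{gather}
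f_k=\frac{\alpha_sv_1}{4\pi M_3}\,
\frac{\Phi(\tilde m_k^2)-\Phi(\tilde m_R^2)}{\tilde m_k^2-\tilde m_R^2},
\nonumber\\
\Phi(m^2)=\frac{r}{6(1-r)^2}\Big[10r-26+\frac{(2r-18)\ln r}{1-r}\Big],
\qquad r=\frac{M_3^2}{m^2},
\end{gather}
where $v_1=\langle H_1\rangle$.

The second term of Eq.~(\ref{Cmodel}) has a real diagonal in the mass basis. For
any Hermitian $X$ with $X_{13}=X_{23}=0$ in that basis, $\sum_k\lambda_k=0$ gives
\begin{align}
\tilde d_d&=y_s\Big[(f_u-f_c)\im(X_{12}\lambda_u)
+(f_t-f_c)\im(X_{12}\lambda_t)\Big],\qquad
\tilde d_s=-\frac{y_d}{y_s}\,\tilde d_d,\label{dd}\\
S&\simeq(y_s-y_d)\,f_u\,\frac{\im(X_{12}\lambda_u)}{|\lambda_u|}.
\end{align}
In $S$ we have dropped terms of relative order $\lambda_t$, $|V_{ts}|^2$ and
$y_c^2$. For a generic phase the second term of $\tilde d_d$ dominates, and
$\rho={\cal O}(|\lambda_t|)$.

In our model $X_{12}\lambda_t$ is real at $\Lambda$, but the mass basis rotates
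slightly during the running. Since $\im G={\cal O}(\eta)E$, the imaginary parts
of the rotation angles are ${\cal O}(\eta E_{ij})$ on the left and
${\cal O}(\eta E_{ij}y_i/y_j)$ on the right, for $i<j$. They give
$\im t_1={\cal O}(\eta V_{ts})$ and $\im t_2={\cal O}(\eta V_{td})$. The real
part of the rotation gives $y_bX_{13}={\cal O}(xy_sV_{ts})$. The resulting
corrections to $\tilde d_d$ are of order $\eta|V_{ts}|^2xy_sf_u$, and can be
neglected. Dropping also $y_d/y_s$, we obtain
\begin{equation}
\rho\simeq|\lambda_u|\,\Big|\frac{f_u-f_c}{f_u}\Big| .
\end{equation}

Let the gluino and the squarks of the first two families have masses close to a
common value $\tilde m$. Expanding around $r=1$ gives $\tilde m^2\Phi'=-5/18$ and
$\tilde m^4\Phi''=7/30$. Hence
$\partial\ln f_k/\partial\ln\tilde m_k^2=\tilde m^2\Phi''/2\Phi'=-21/50$. In the
leading logarithmic approximation,
\begin{equation}
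\tilde m_u^2-\tilde m_c^2=\frac{y_c^2}{8\pi^2}\,{\cal M}^2\ln\frac{\Lambda}{\tilde m},
\qquad {\cal M}^2=m_Q^2+m_{u^c}^2+m_{H_2}^2+a_c^2 ,
\end{equation}
where $a_c$ is the charm entry of $A_uY_u^{-1}$. Therefore
\begin{equation}
\rho\simeq\frac{21}{50}\,|\lambda_u|\,\frac{y_c^2}{8\pi^2}\,
\frac{{\cal M}^2}{\tilde m^2}\ln\frac{\Lambda}{\tilde m}\simeq1\times10^{-6}.
\label{rho}
\end{equation}
The number refers to ${\cal M}^2=4\tilde m^2$, $\Lambda=10^{16}$ GeV,
$\tilde m=2.5$ TeV and $y_c=3\times10^{-3}$. It should be compared with
Eq.~(\ref{typeI}), where the corresponding ratio is $10^{-2}$ even if the strange
quark is ignored.

With $\alpha_s=0.082$ and $m_s=44$ MeV at the superpartner scale,
Eqs.~(\ref{master}) and (\ref{Sres}) give
\begin{equation}
|\epe|_{\rm SUSY}\simeq2\times10^{-5}\,\frac{|x|}{\tilde m}
\Big(\frac{2.5\ {\rm TeV}}{\tilde m}\Big)^2,\qquad
|\tilde d_d|\simeq3\times10^{-30}\,{\rm cm}\times
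\frac{|\epe|_{\rm SUSY}}{5\times10^{-4}} .
\label{numbers}
\end{equation}
These are leading order estimates. A SUSY contribution equal to 30\% of the
measured $\epe$ comes with a down quark moment three orders of magnitude below
the mercury bound.

At $\tilde m=2.5$ TeV such a contribution needs a mass insertion
$\delta_{LR}=m_sx/\tilde m^2\simeq4\times10^{-4}$, that is,
$x\simeq25\,\tilde m$. This is allowed by (a)--(c), but it is beyond the Type I
example, where $x$ is of the order of the soft masses. The need for a large entry
comes from the heavy spectrum and the small hadronic matrix element, and it would
remain with a maximal phase. The trilinear coupling itself is only
$0.006\,\tilde m/\cos\beta$. It violates absolute vacuum stability \cite{CD}, but
for moderate $\tan\beta$ it is far below the metastability limit, which is of
order $\tilde m$ \cite{Park}.

Two further effects of this entry should be mentioned. It shifts the 12 element
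of the down mass matrix by about $(\alpha_s/3\pi)(x/\tilde m)\,m_s\simeq0.2\,m_s$.
This shift is covered by (III), although it is not included in
Eq.~(\ref{numbers}). It also enters $\varepsilon_K$, which is saturated for
$|\im\delta_{LR}^2|^{1/2}\simeq4\times10^{-4}\,(\tilde m/500\ {\rm GeV})$
\cite{Ciu}. The box diagram with two such insertions thus changes $\varepsilon_K$
by a few per cent. We have not attempted a global fit of the model.

\section{CONCLUSIONS AND OUTLOOK}

Our results can be listed as follows:
\begin{itemize}
\item With real gaugino masses, Hermitian factorized trilinear terms keep real
diagonal entries to all orders of the running, whatever their off--diagonal
phases. They are the only trilinear terms that do so.
\item If CP is broken only by the up and charm Yukawa couplings, the down sector
can have an arbitrary real flavor structure. Its EDMs are suppressed by $y_c^2$
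to all orders, while the $s\to d$ dipole enters $\epe$ with a large phase fixed
by the CKM matrix.
\item This power of $y_c$ is the best that a symmetry can give. In an explicit
model, the first family moment per unit of $\epe$ is four orders of magnitude
smaller than in the original Type I construction.
\end{itemize}

Better EDM limits alone will therefore not exclude a supersymmetric dipole
contribution to $\epe$ in the near future. The scenario is tested more directly
by a more precise SM prediction for $\epe$. It would be ruled out by the
discovery of an electron EDM close to the present limit.

\begin{thebibliography}{99}
\bibitem{RBC} R.~Abbott et al.\ (RBC and UKQCD), Phys.\ Rev.\ D 102 (2020) 054509.
\bibitem{AF} S.~A.~Abel and J.-M.~Fr\`ere, Phys.\ Rev.\ D 55 (1997) 1623.
\bibitem{MM} A.~Masiero and H.~Murayama, hep-ph/9903363.
\bibitem{MV} A.~Masiero and O.~Vives, \emph{CP Violation in SUSY}, arXiv, July 2001.
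\bibitem{KKV} S.~Khalil, T.~Kobayashi and O.~Vives, hep-ph/0003086.
\bibitem{KNT} T.~Kitahara, U.~Nierste and P.~Tremper, arXiv:1604.07400.
\bibitem{master} J.~Aebischer, C.~Bobeth, A.~J.~Buras, J.-M.~G\'erard and
D.~M.~Straub, arXiv:1807.02520, Table I.
\bibitem{Hg} B.~Graner, Y.~Chen, E.~G.~Lindahl and B.~R.~Heckel,
Phys.\ Rev.\ Lett.\ 116 (2016) 161601.
\bibitem{BCS} R.~Barbieri, R.~Contino and A.~Strumia, Nucl.\ Phys.\ B 578 (2000) 153.
\bibitem{AKL} S.~Abel, S.~Khalil and O.~Lebedev, hep-ph/0112260.
\bibitem{BDM} K.~S.~Babu, B.~Dutta and R.~N.~Mohapatra, hep-ph/9905464.
\bibitem{ABKL} S.~Abel, D.~Bailin, S.~Khalil and O.~Lebedev, hep-ph/0012145.
\bibitem{KV} T.~Kobayashi and O.~Vives, Phys.\ Lett.\ B 506 (2001) 323.
\bibitem{RVV} G.~G.~Ross, L.~Velasco-Sevilla and O.~Vives, hep-ph/0401064.
\bibitem{BV} S.~Bertolini and F.~Vissani, hep-ph/9311293.
\bibitem{RS} A.~Romanino and A.~Strumia, hep-ph/9610485.
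\bibitem{FKKST} S.~Fajfer et al., arXiv:2306.16471.
\bibitem{Choi} K.~Choi, Phys.\ Rev.\ Lett.\ 72 (1994) 1592.
\bibitem{HS} G.~Hiller and M.~Schmaltz, hep-ph/0201251.
\bibitem{BGK} Q.~Bonnefoy, C.~Grojean and J.~Kley, arXiv:2206.04182.
\bibitem{exact} Y.~Yamada, Phys.\ Rev.\ D 50 (1994) 3537;
I.~Jack and D.~R.~T.~Jones, Phys.\ Lett.\ B 415 (1997) 383;
L.~V.~Avdeev, D.~I.~Kazakov and I.~N.~Kondrashuk, Nucl.\ Phys.\ B 510 (1998) 289;
I.~Jack, D.~R.~T.~Jones and A.~Pickering, Phys.\ Lett.\ B 426 (1998) 73.
\bibitem{MaVa} S.~P.~Martin and M.~T.~Vaughn, Phys.\ Rev.\ D 50 (1994) 2282.
\bibitem{FX} H.~Fritzsch and Z.-Z.~Xing, Phys.\ Lett.\ B 413 (1997) 396.
\bibitem{IN} T.~Ibrahim and P.~Nath, Phys.\ Rev.\ D 57 (1998) 478.
\bibitem{CD} J.~A.~Casas and S.~Dimopoulos, Phys.\ Lett.\ B 387 (1996) 107.
\bibitem{Park} J.-h.~Park, arXiv:1011.4939.
\bibitem{Ciu} M.~Ciuchini et al., hep-ph/9808328.
\end{thebibliography}

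\end{document}
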